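\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\let\phi\varphi
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\cov{\operatorname{cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Nonparametric Statistical Inference without Mixing Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the data are only known to be stationary ergodic, it is impossible to test homogeneity, to detect a change point, or to estimate a density. The usual remedy is to assume a rate of mixing. We show that no rate is needed, and that the process need not even be strongly mixing. All three problems have strongly consistent solutions for the class of ergodic processes that have at least one strong mixing coefficient below $1/4$, the largest value such a coefficient can take. For finite alphabets we also characterize the pairs of hypotheses within this class that can be tested. The results follow from a new uniform law of large numbers. In this class any $n^{o(1)}$ frequencies, computed from a sample of size $n$, converge uniformly with probability~1. For a strongly mixing process, however slow the mixing, the same holds for polynomially many frequencies, and polynomial growth is the exact limit.
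\end{abstract}

\section{Introduction}
{\bf Overview.}
Ryabko and Ryabko \cite{rr} solved goodness-of-fit testing, process classification and change point estimation for arbitrary stationary ergodic processes. Their broader aim was to find out which problems of statistics can be solved under qualitative assumptions alone. Under ergodicity several basic problems cannot. There is no consistent test of whether two samples have the same distribution \cite{disc}, and so no way to detect a change point. There is also no consistent density estimate \cite{an}, regression estimate or classification rule \cite{nob99}. These problems become solvable when a bound on the rate of mixing is given \cite{bosq,clust,shs}, but such a bound is a quantitative assumption that is seldom available.

This work is about the gap between the two settings. The strong mixing coefficient $\alpha(g)$ is the largest covariance between an event of the past and an event of the future that begins $g$ steps later. It never exceeds $1/4$, and it equals $1/4$ only when the past and that future can reproduce the same fair coin toss with arbitrarily small error. Let $\M$ be the class of stationary ergodic processes such that
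$$\alpha(g)<1/4\quad\text{for at least one }g.$$
Neither $g$ nor the margin is known to the statistician. We show that all the problems just listed are solvable on $\M$. With $\le$ in place of $<$ the class consists of all ergodic processes, for which they are not.

The class $\M$ contains every strongly mixing process, that is, every process with $\alpha(g)\to0$. It also contains every Gaussian sequence with a spectral density whose past and future are at a positive angle \cite{hs,kr}. An example is fractional Gaussian noise with long memory, which is not strongly mixing.

\noindent{\bf Uniform convergence of frequencies.}
The tests of \cite{rr} use the distributional distance, whose summable weights ensure that only a bounded number of frequencies matter. The question behind all our results is how many frequencies can be trusted at once in a sample of size $n$. The events counted are arbitrary, and may involve up to $n^{1-\eta}$ consecutive observations. Theorems~\ref{th:main} and~\ref{th:sharp} give the following answer.
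\begin{itemize}
\item Under ergodicity alone, no prescribed number tending to infinity is safe.
\item On $\M$, any $n^{o(1)}$ frequencies converge uniformly almost surely.
\item For strongly mixing processes the same is true of $n^C$ frequencies, for every $C$. It is false for every faster growth.
\end{itemize}
These statements cannot come from a union bound, since the probability that a single frequency deviates may tend to zero arbitrarily slowly.

\noindent{\bf Homogeneity testing and change point detection.}
Two different ergodic processes are mutually singular. Their total variation distance is therefore 1, and a consistent estimate of this distance is a homogeneity test. We give such an estimate on $\M$ (Theorem~\ref{th:hom}), and use it to detect change points (Theorem~\ref{th:chp}). To our knowledge no consistent test was known even for the class of all strongly mixing processes.

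\noindent{\bf Testable hypotheses.}
For finite alphabets we give a necessary and sufficient condition for two subsets of $\M$ to admit a consistent test (Theorem~\ref{th:crit}). It is a counterpart of the criteria of Dembo and Peres \cite{dp} and Nobel \cite{nob06}. It shows that weak and strong consistency are equivalent on $\M$. Yao \cite{yao} recently proved that they are not equivalent for general ergodic processes. For strongly mixing processes the equivalence is stated in \cite[Section~5.7.1]{book}, with reference to a remark in \cite{nob06}; we know of no earlier proof that works without a rate.

\noindent{\bf Density estimation and regression.}
Histogram and partitioning estimates are strongly consistent for all distributions of i.i.d.\ data \cite{dgl}. We extend this to $\M$ for slowly shrinking cells, and to all strongly mixing processes for the usual polynomial cell sizes (Theorem~\ref{th:dens}). Along the way, the theorem of Marton and Shields \cite{ms} on estimating the distribution of long blocks is extended from weak Bernoulli to strongly mixing processes.

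\noindent{\bf Related problems.}
Uniform laws without rates are known for a fixed class of functions: for classes of finite VC dimension under ergodicity \cite{an10}, and for Glivenko--Cantelli classes under absolute regularity \cite{nd}. The second result uses a coupling with independent variables, which strong mixing does not provide in general. Khaleghi and Lugosi \cite{kl} estimate the sum of the mixing coefficients from the data; this helps when the sum is finite. Our procedures do not estimate the coefficients. As in \cite{rr}, the guarantees for the tests are asymptotic and concern what is possible in principle.

\noindent{\bf Methodology.}
Suppose that long stretches of the data often have a wrong frequency. Label each such stretch by the function that witnesses the error. A label carries $O(\log n)$ bits, and there are about $\log n$ scales between a single block and the whole stretch. So at some scale, enlarging the observed window adds little information about the label. At that scale the past and the future give similar posterior distributions of the label, and this forces $\alpha$ to be large.

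The choice of scale is in the spirit of Tao's entropy decrement argument \cite{tao}. The covering by bad intervals is a standard device of ergodic theory \cite{shields}. The link with $\alpha$ is the covariance inequality of Dehling and Philipp \cite{deh}.

\section{Preliminaries}
Processes take values in a standard Borel space $A$. A stationary process $X$ with distribution $\rho$ is extended to all integer times, and $\theta$ denotes the shift. Intervals are intervals of integers, and $X_I:=(X_t)_{t\in I}$. Logarithms are natural. For a measurable $f:A^k\to[0,1]$ write $|f|:=k$ and $\rho(f):=\E f(X_1,\dots,X_k)$. Its frequency in a sample $x\in A^n$, $n\ge k$, is
$$
\nu(x,f):=\frac1{n-k+1}\sum_{t=1}^{n-k+1}f(x_t,\dots,x_{t+k-1}).
$$
Sets are identified with their indicators.

\begin{definition}[mixing coefficients]
For $g\ge1$ let
$$
\alpha(g):=\sup\big\{|\P(B\cap B')-\P(B)\P(B')| : B\in\sigma(X_t:t\le0),\ B'\in\sigma(X_t:t\ge g)\big\}.
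$$
The process is strongly mixing if $\alpha(g)\to0$. It belongs to $\M$ if it is ergodic and $\alpha(g)<1/4$ for some $g$.
\end{definition}

\begin{definition}[sieve]
Let $\eta\in(0,1)$. An $\eta$-sieve is a sequence $F_1\subset F_2\subset\dots$ of finite sets of functions as above, with $|f|\le n^{1-\eta}$ for $f\in F_n$. Its error is
$$D_n:=\max_{f\in F_n}|\nu(X_{[1,n]},f)-\rho(f)|,$$
with $D_n:=0$ if $F_n$ is empty.
\end{definition}

The first lemma is a form of the inequality from \cite{deh}. What matters is that the constant does not depend on the dimension.

\begin{lemma}\label{l:cov}
Let $U,V$ be random vectors in a Euclidean space, measurable with respect to $(X_t)_{t\le s}$ and $(X_t)_{t\ge s+g}$ respectively. Then
$$
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\le12\,\alpha(g)^{1/2}\big(\E\|U\|^4\,\E\|V\|^4\big)^{1/4}.
$$
\end{lemma}
\begin{proof}
For $\pm1$-valued variables the left side is at most $4\alpha(g)$. By Grothendieck's inequality, whose constant is less than 2, it is at most $8\alpha(g)a^2$ for vectors of norm at most $a$. (Apply the inequality to vectors with finitely many values and pass to the limit.) Now let both fourth moments be 1, and truncate the vectors at norm $a$. The removed parts have $L^{4/3}$-norm at most $a^{-2}$. H\"older's inequality gives the bound $8\alpha(g)a^2+4a^{-2}$, and it remains to minimize over $a$.
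\end{proof}

The next lemma is the core of the paper. It turns a failure of uniform convergence into a quantity on which the past and the future agree. It assumes only stationarity. For a function $q$ on $A^r$ and an interval $I$ of length $r$ we write $q(I)$ for $q(X_I)$.

\begin{lemma}\label{l:key}
Let $\epsilon,\eta\in(0,1)$ and $\gamma>0$, and let $N,g$ be positive integers with $N^{\eta/4}\ge81/\epsilon$, $N^\gamma\ge e$ and $g\le N^{1-\eta/2}$. Consider an $\eta$-sieve with $\#F_n\le n^\gamma$ for $n\ge N$. Let $\delta<\P(\sup_{n\ge N}D_n>\epsilon)$ and $\kappa:=44\gamma/\eta$.

Then there is a finite set of labels $j$, each with a number $p_j>0$, an integer $r_j\ge N^{1-\eta/2}$ and two functions on $A^{r_j}$: a function $q_j$ with values in $[0,1]$, and $\Delta_j=\pm(\nu(\cdot,f_j)-\rho(f_j))$, where $|f_j|\le2r_jN^{-\eta/2}$. With $L_j:=[1-r_j,0]$ and $R_j:=[g,g+r_j-1]$, they have the following properties.
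\begin{itemize}
\item[(a)] $\delta/2-3N^{-\gamma}/\gamma\le\sum_jp_j\le1$ and $\E q_j(L_j)\le p_j$. The sums $\sum_jq_j(L_j)$ and $\sum_jq_j(R_j)$ have second moments at most~2.
\item[(b)] $\E\,\Delta_j(L_j)q_j(L_j)\ge\epsilon p_j/2$.
\item[(c)] $\E\,\Delta_j^+(L_j)\sqrt{q_j(L_j)q_j(R_j)}\ge(\epsilon p_j/2)\,e^{-2(\kappa+1)/\epsilon}$.
\item[(d)] $\E|q_j(L_j)-q_j(I')|\le4p_j(\kappa+N^{-\eta/4})^{1/2}$ for $I'=R_j$ and for $I'=L_j+1$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em Step 1: labels.} Choose $N'$ such that $\P(\max_{N\le n\le N'}D_n>\epsilon)>\delta$. Call an interval $I$ of length $n\in[N,N']$ bad if $\sigma(\nu(X_I,f)-\rho(f))>\epsilon$ for some $f\in F_n$ and some sign $\sigma$. Its label $j$ consists of the first such pair $(f_j,\sigma_j)$ in a fixed order, together with the number $n_j=2^iN$, $i\ge0$, for which $n_j\le n<2n_j$. Put $\Delta_j:=\sigma_j(\nu(\cdot,f_j)-\rho(f_j))$.

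We select a disjoint family of bad intervals. Let $\Theta$ be a uniform residue modulo $N'$, independent of $X$. Go through the lengths $n=N',N'-1,\dots,N$, and for each of them through $u=0,\dots,N'-1$. At step $(n,u)$ select every bad interval of length $n$ that starts at a point congruent to $\Theta+u$ and meets no interval selected earlier. The selected intervals are disjoint, and with their labels they are stationary jointly with $X$.

Let $p_j$ be the probability that 0 lies in a selected interval with label $j$. Every bad interval meets a selected one that is at least as long. So its left end lies in that selected interval or in the equally long interval just before it. By stationarity, $\delta\le2\sum_jp_j$.

Discard the labels with $p_j<(2n_j)^{-2\gamma}$. At most $2(2n_j)^\gamma$ labels share a value of $n_j$, so the discarded mass is at most $\sum_{i\ge0}2(2^{i+1}N)^{-\gamma}\le3N^{-\gamma}/\gamma$. This gives the bounds on $\sum_jp_j$ in (a).

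{\em Step 2: the scale.} For any interval $I$ let $E_j(I)$ be the event that $I$ is contained in a selected interval with label $j$, and let
$$q_j(I):=\P(E_j(I)\mid X_I).$$
By stationarity this is a function of $X_I$ that depends only on the length of $I$. We have $\E q_j(I)\le p_j$, and $E_j(I)\subset E_j(I')$ when $I'\subset I$. For $I$ of length $r$ put
$$
\Phi_j(r):=\E\big[-\log q_j(I);\,E_j(I)\big]=\E\big[-q_j(I)\log q_j(I)\big].
$$
By Jensen's inequality, $0\le\Phi_j(r)\le p_j\log(e/p_j)\le5\gamma p_j\log n_j$.

Consider the powers $r$ of 3 such that $n_j^{1-\eta/2}\le r$ and $3r\le n_j^{1-\eta/4}$. There are at least $\frac\eta4\log_3n_j-2\ge\frac\eta8\log_3n_j$ of them. The differences $\Phi_j(r)-\Phi_j(3r)$ telescope, so one of these powers, which we call $r_j$, satisfies
\begin{equation}\label{eq:scale}
\Phi_j(r_j)-\Phi_j(3r_j)\le\kappa p_j.
\end{equation}
Note that $|f_j|\le2n_j^{1-\eta}\le2r_jN^{-\eta/2}$.

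Order the labels by increasing $r_j$. The $\sigma$-algebras generated by $X_{L_j}$ then increase. The events $E_j(L_j)$ are disjoint, since every $L_j$ contains~0. Hence
$$
\E\Big(\sum_jq_j(L_j)\Big)^2\le2\sum_j\E\Big[q_j(L_j)\sum_{i\ge j}1_{E_i(L_i)}\Big]\le2\sum_jp_j\le2.
$$
The same argument applies to the intervals $R_j$, which all contain $g$. This completes (a).

{\em Step 3: the error is visible at this scale.} Fix $j$ and drop it from the notation. Let $k=|f|$, $L=[1,r]$ and $I=[1,s]$, where $s$ is $r$ or $3r$. Suppose that $[1,\ell]$ is a selected interval with label $j$. The sum $\sum_{u=0}^{\ell-s}\Delta(L+u)$ is a weighted sum of the terms $\sigma(f(X_{[t,t+k-1]})-\rho(f))$, $1\le t\le\ell-k+1$. The weights lie in $[0,1]$ and add up to $\ell-s+1$. The sum is therefore at least
$$\epsilon(\ell-k+1)-(s-k)\ge\epsilon\ell-s.$$
By stationarity, $\E[\Delta(L);E(I)]$ is the expectation of this sum over the event that a selected interval with label $j$ starts at~1. In the same way, $p$ and $\P(E(I))$ are the expectations of $\ell$ and of $\ell-s+1$ over that event. Since $s\le\ell N^{-\eta/4}$, we obtain
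\begin{equation}\label{eq:vis}
\E[\Delta(L);E(I)]\ge\epsilon p/2,\qquad \P(E(I))\ge p(1-N^{-\eta/4}).
\end{equation}
The case $s=r$ is (b).

{\em Step 4: comparing posteriors.} Now let $L=L_j$ and $I=[1-r,2r]$. This interval has length $3r$, begins with $L$, and contains $R=R_j$ and $L+1$. Let $I'\subset I$ have length $r$. On $E(I)$ both $q(I)$ and $q(I')$ are almost surely positive, and we put $\Lambda_{I'}:=\log(q(I)/q(I'))$. Since $-\log q(I')\ge0$ and $E(I)\subset E(I')$, inequality \eqref{eq:scale} gives
$$
\E[\Lambda_{I'};E(I)]\le\Phi(r)-\Phi(3r)\le\kappa p.
$$
Moreover, $\E[\Lambda_{I'}^-;E(I)]\le\E[q(I')/q(I);E(I)]\le\E q(I')\le p$. Thus $\E[\Lambda_{I'}^+;E(I)]\le(\kappa+1)p$.

By \eqref{eq:vis}, $w:=\E[\Delta^+(L);E(I)]\ge\epsilon p/2$. Conditioning on $X_I$, and then applying Jensen's inequality with the weight $\Delta^+(L)1_{E(I)}/w$, we get
$$
\E\,\Delta^+(L)\sqrt{q(L)q(R)}\ge\E\big[\Delta^+(L)e^{-(\Lambda_L+\Lambda_R)/2};E(I)\big]\ge w\,e^{-(\kappa+1)p/w}.
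$$
The right side increases with $w$, which proves (c).

Finally, $\E\sqrt{q(I')q(I)}=\E[e^{-\Lambda_{I'}/2};E(I)]\ge\P(E(I))-\kappa p/2$. Together with \eqref{eq:vis} this gives
$$
\E\big(\sqrt{q(I')}-\sqrt{q(I)}\big)^2\le\P(E(I'))-\P(E(I))+\kappa p\le(\kappa+N^{-\eta/4})p.
$$
By the Cauchy--Schwarz inequality, $\E|q(I')-q(I)|\le2p(\kappa+N^{-\eta/4})^{1/2}$. The triangle inequality gives (d).
\end{proof}

\section{Main results}
\subsection{Uniform convergence of frequencies}
\begin{theorem}\label{th:main}
Let $(F_n)$ be an $\eta$-sieve.
\begin{itemize}
\item[(i)] If $\rho\in\M$ and $\log\#F_n=o(\log n)$, then $D_n\to0$ a.s.
\item[(ii)] If $C\ge1$ and $\#F_n\le n^C$ for $n\ge N$, then for every stationary process and every $\epsilon\in(0,1)$,
$$
\P\Big(\sup_{n\ge N}D_n>\epsilon\Big)\le e^{100C/(\epsilon\eta)}\Big(\alpha(\lceil N^{1-\eta}\rceil)+N^{-\eta/2}\Big)^{1/2}.
$$
In particular, $D_n\to0$ a.s.\ for every strongly mixing process.
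\end{itemize}
\end{theorem}
\begin{proof}
We begin with (ii). Put $g:=\lceil N^{1-\eta}\rceil$ and $\beta:=\alpha(g)+N^{-\eta/2}$. We may assume that $N^{\eta/4}\ge81/\epsilon$, since otherwise the bound exceeds~1. Apply Lemma~\ref{l:key} with $\gamma=C$, and define vectors $U,V$ by
$$U_j:=\Delta_j^+(L_j)\sqrt{q_j(L_j)},\qquad V_j:=\sqrt{q_j(R_j)}.$$
By (c), $\E\langle U,V\rangle\ge(\epsilon/2)e^{-90C/(\epsilon\eta)}\sum_jp_j$.

Two terms of the average $\nu(X_{L_j},f_j)$ have covariance at most $1/4$, and at most $\alpha(g)$ if they are at least $|f_j|+g$ apart. There are at least $r_j/2$ terms. Hence $\E\Delta_j(L_j)^2\le\alpha(g)+(|f_j|+g)/r_j\le4\beta$. By the Cauchy--Schwarz inequality, $\E U_j\le2\sqrt{\beta p_j}$ and $\E V_j\le\sqrt{p_j}$, so that $\langle\E U,\E V\rangle\le2\sqrt\beta$.

By (a), both vectors have fourth moments at most~2. Lemma~\ref{l:cov} now gives $\E\langle U,V\rangle\le19\sqrt\beta$. Therefore
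$$
\delta\le2\sum_jp_j+\frac6N\le\frac{76}\epsilon\,e^{90C/(\epsilon\eta)}\sqrt\beta+6\sqrt\beta\le e^{100C/(\epsilon\eta)}\sqrt\beta.
$$
This holds for every $\delta$ below the probability in question, which proves~(ii).

To prove (i), suppose that $\rho$ is ergodic and $\P(\limsup D_n>\epsilon)>\delta>0$. Fix $g$. We show that $\alpha(g)=1/4$.

Apply Lemma~\ref{l:key} with $\gamma$ small and then $N$ large, so that $\sum_jp_j\ge\delta/4$. Let $q$, $q'$ and $q''$ be the vectors with coordinates $q_j(L_j)$, $q_j(R_j)$ and $q_j(L_j+1)$. By (d),
$$\E\|q-q'\|_1+\E\|q-q''\|_1\le\tau,$$
where $\tau>0$ can be made as small as we wish. Let $\tilde q$ be a copy of $q$ that is independent of $X$. Since $\E\Delta_j(L_j)=0$ and $|\Delta_j|\le1$, property (b) gives
$$\E\|q-\tilde q\|_1\ge\sum_j\E\,\Delta_j(L_j)(q_j-\tilde q_j)\ge\epsilon\delta/8.$$
By (a), $\E\|q-\tilde q\|_1^2\le8$. The Paley--Zygmund inequality then shows that $\E e^{-2\|q-\tilde q\|_1}\le1-c$, where $c>0$ depends only on $\epsilon\delta$.

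Next we pass from vectors to signs. Let $\Pi$ be an independent Poisson process of unit rate on $\{\text{labels}\}\times[0,1]$. For a vector $x$ with coordinates in $[0,1]$ put
$$\chi(x):=(-1)^{\#\{(j,u)\in\Pi\,:\,u\le x_j\}}.$$
The average of $\chi(x)\chi(y)$ over $\Pi$ is $e^{-2\|x-y\|_1}$. In particular, $\chi(x)\ne\chi(y)$ with probability at most $\|x-y\|_1$. Let $a:=\chi(q)$ and $b:=\chi(q')$, and note that $a\circ\theta=\chi(q'')$.

With expectations taken over $X$ only, $(\E a)^2$ has average at most $1-c$ over $\Pi$. So it is at most $1-c/2$ with probability at least $c/2$. The sum $\P(a\ne b)+\P(a\ne a\circ\theta)$ has average at most $\tau$. By Markov's inequality we can fix a realization of $\Pi$ for which
\begin{equation}\label{eq:signs}
(\E a)^2\le1-c/2,\qquad\P(a\ne b)+\P(a\ne a\circ\theta)\le4\tau/c.
\end{equation}
Here $a$ is a function of $(X_t)_{t\le0}$ and $b$ is a function of $(X_t)_{t\ge g}$.

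It remains to remove the bias of $a$. For any function $z$ of $X$ with $|z|\le1$ and any $T$, stationarity and \eqref{eq:signs} give
$$
|\cov(z,a)|\le\Big\|\frac1T\sum_{t<T}z\circ\theta^t-\E z\Big\|_2+16T\tau/c.
$$
By the mean ergodic theorem, for a fixed $z$ this covariance tends to 0 as $\tau\to0$. Given $K$, we can therefore choose pairs $(a_1,b_1),\dots,(a_K,b_K)$ as in \eqref{eq:signs}, one after another, such that $\P(a_i\ne b_i)\le K^{-2}$ and $|\cov(a_1\cdots a_{i-1},a_i)|\le K^{-2}$. The products $a^*=a_1\cdots a_K$ and $b^*=b_1\cdots b_K$ satisfy
$$\P(a^*\ne b^*)\le1/K,\qquad|\E a^*|\le(1-c/2)^{K/2}+1/K.$$
Thus $\cov(a^*,b^*)\to1$ as $K\to\infty$. This covariance is at most $4\alpha(g)$, so $\alpha(g)=1/4$.
\end{proof}

\begin{remark}
In (ii) the sets $F_n$ need not be nested for the almost sure conclusion, since their successive unions still have polynomial size. The inequality is also of use when a rate is known. If $\alpha$ decays polynomially, it gives uniform convergence in probability over $n^{o(\log n)}$ functions.
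\end{remark}

The next theorem shows what cannot be improved. Its examples are $\{0,1\}^{\mathbb N}$-valued, so they can also be regarded as real-valued. Every sieve in it consists of coordinate functions, with $|f|=1$.

\begin{theorem}\label{th:sharp}
Let $M_n$ be a nondecreasing sequence of positive integers.
\begin{itemize}
\item[(i)] If $\limsup\log M_n/\log n=\infty$, there are a strongly mixing process and a sieve with $\#F_n\le M_n$ such that $\limsup D_n\ge1/2$ a.s.
\item[(ii)] For each integer $k\ge4$ there are an ergodic process with $\alpha(1)\le5k2^{-k}$ and a sieve with $\#F_n=n^{k+1}$ such that $\liminf D_n\ge1/2$ a.s.
\item[(iii)] If $M_n\to\infty$, there are an ergodic process and a sieve with $\#F_n=M_n$ such that $\limsup D_n\ge1/2$ a.s.
\end{itemize}
\end{theorem}
Part (ii) shows that Theorem~\ref{th:main}(i) does not extend to all sieves of polynomial size. It also shows that the factor in Theorem~\ref{th:main}(ii) must grow exponentially in $C$.

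\begin{proof}
We use the following standard facts \cite{brad}. The coefficient $\alpha$ is at most a quarter of the maximal correlation. For a product of independent processes, $\alpha$ is at most the sum of the coefficients of the factors, and the maximal correlation is the supremum of theirs. A stationary, irreducible and aperiodic Markov chain with countably many states is strongly mixing. A countable product of independent strongly mixing processes is ergodic.

For $k\ge4$ let $Y^{(k)}$ be the stationary binary renewal process in which the number of ones between successive zeros has distribution $\pi(r)=(2r)^{-k}$ for $r\ge1$, with the remaining mass at $r=0$. It is a function of such a Markov chain. Put $T(x):=\sum_{r\ge x}\pi(r)$ and $Z:=\sum_{x\ge0}T(x)\le2$. Then $\P(Y_0^{(k)}=1)\le2^{1-k}$, and
\begin{equation}\label{eq:run}
\P(Y^{(k)}_1=\dots=Y^{(k)}_n=1)\ge\pi(n)/Z\ge(2n)^{-k}/2.
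\end{equation}

Let $\xi$ and $\zeta$ be the lengths, possibly zero, of the runs of ones that end at time 0 and start at time~1. Their joint distribution is $\pi(x+y)/Z$, with marginals $T(x)/Z$. The earlier runs, the pair $(\xi,\zeta)$ and the later runs are independent. So the maximal correlation of past and future equals that of $\xi$ and $\zeta$.

Take functions $F(\xi)$ and $G(\zeta)$ of variance~1, and subtract constants so that $F(0)=G(0)=0$. Since $\P(\xi=0)\ge1/2$, their second moments are then at most~3. Thus $|\E F\,\E G|\le3\cdot2^{1-k}$. For $x,y\ge1$ we have $T(x)\ge2^{-k}x^{1-k}/(k-1)$, and hence
$$
\frac{\pi(x+y)}{\sqrt{T(x)T(y)}}\le\frac{(k-1)(xy)^{(k-1)/2}}{(x+y)^k}\le\frac{(k-1)2^{1-k}}{x+y}.
$$
By Hilbert's inequality the matrix $(1/(x+y))_{x,y\ge1}$ has norm less than $3.2$. So $|\E FG|\le9.6(k-1)2^{1-k}$, and the maximal correlation is at most $20k2^{-k}$.

For (ii), take countably many independent copies of $Y^{(k)}$, and let $F_n$ consist of the first $n^{k+1}$ of them. By \eqref{eq:run}, one of these is equal to 1 throughout $[1,n]$, except with probability $\exp(-n2^{-k-1})$. Apply the Borel--Cantelli lemma.

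For (i), choose increasing $n_k\ge4^k$ with $M_{n_k}\ge n_k^{k+2}$. For each $k\ge4$ take $n_k^{k+1}$ copies of $Y^{(k)}$, all independent, and add them to the sieve at time $n_k$. Then $\#F_n\le M_n$. As before, $D_{n_k}\ge1/2$ for all large $k$ a.s. For any $K$, the finitely many copies with $k\le K$ form a strongly mixing process, and the others contribute at most $5K2^{-K}$ to $\alpha(g)$. Hence $\alpha(g)\to0$.

For (iii), let $n_i$ be the first $n$ with $M_n\ge i$. Take independent symmetric two-state Markov chains, the $i$th of which changes its state with probability $2^{-i}/n_i$. Almost surely, for all large $i$, the $i$th chain is constant on $[1,n_i]$, while its mean is $1/2$.
\end{proof}

\subsection{Homogeneity test}
Let $A=\R$. For $l\ge1$ cut the line into the dyadic intervals of length $2^{-l}$ inside $[-l,l)$ and the two remaining rays. Let $\B_l$ be the partition of $\R^l$ into products of these sets. As partitions of $\R^\infty$, the $\B_l$ refine each other and generate the Borel $\sigma$-algebra. Put
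$$v_l(\rho,\rho'):=\frac12\sum_{B\in\B_l}|\rho(B)-\rho'(B)|.$$
Either argument may be a sample $x$, in which case $\nu(x,B)$ is used. As $l$ grows, $v_l(\rho,\rho')$ increases to the total variation distance $v(\rho,\rho')$.

Let $l(n)$ be the largest $l$ with $\#\B_l\le\sqrt{\log n}$, or 1 if there is none. For large $n$, the unions of cells of the partitions $\B_l$, $l\le l(n^2)$, form a sieve of size $n^{o(1)}$. By Theorem~\ref{th:main}(i), for every $\rho\in\M$,
\begin{equation}\label{eq:tv}
\max_{l\le l(n^2)}v_l(X_{[1,n]},\rho)\to0\quad\text{a.s.}
\end{equation}

\begin{definition}[Homogeneity test]
For samples $X$ and $Y$ let $l:=l(\min\{|X|,|Y|\})$. Put $H(X,Y):=1$ if $v_l(X,Y)>1/2$, and $H(X,Y):=0$ otherwise.
\end{definition}

\begin{theorem}\label{th:hom}
Let $X$ and $Y$ be generated by $\rho_X,\rho_Y\in\M$, with any dependence between the two samples. With probability~1, once both samples are long enough, $H(X,Y)=0$ if $\rho_X=\rho_Y$ and $H(X,Y)=1$ otherwise.
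\end{theorem}
\begin{proof}
By \eqref{eq:tv} and the triangle inequality, $v_l(X,Y)-v_l(\rho_X,\rho_Y)\to0$ a.s. Since $l\to\infty$, it follows that $v_l(X,Y)\to v(\rho_X,\rho_Y)$. The limit is 0 for equal processes and 1 for different ergodic ones.
\end{proof}

\begin{remark}
Testing all pairs clusters any finite set of samples from $\M$ correctly, without knowing the number of clusters. For finite alphabets, \eqref{eq:tv} also gives a consistent estimate of the $\bar d$ distance between two processes from $\M$. Indeed, $\bar d$ is the limit of the distances $\bar d_l$ between $l$-block distributions, and $\bar d_l$ is bounded by their total variation distance. For general ergodic processes no such estimate exists \cite{ow}.
\end{remark}

\subsection{Change point detection}
As in \cite{rr}, each side of the change is assumed to take up at least a known fraction $\lambda\in(0,1/2)$ of the sample. Here, however, there may be no change at all.

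\begin{definition}[Change point test]
For a sample $Z$ of length $n$ let $m:=\lfloor\lambda n\rfloor$ and $G(Z):=H(Z_{[1,m]},Z_{[n-m+1,n]})$.
\end{definition}

\begin{theorem}\label{th:chp}
With probability~1 the following holds for all large $n$. If $Z$ is generated by a single process from $\M$, then $G(Z)=0$. If $Z=(X_1,\dots,X_k,Y_1,\dots,Y_{n-k})$, where $X$ and $Y$ are generated by different processes from $\M$ and $\lambda n\le k\le(1-\lambda)n$, then $G(Z)=1$.
\end{theorem}
\begin{proof}
Let $l=l(m)$. The first $m$ observations are covered by \eqref{eq:tv}. In both cases the last $m$ observations have the form $Y_{[s-m+1,s]}$, where $m\le s\le n$ and $Y$ is a realization of some $\rho\in\M$. Subtracting counts, we get
$$
m\,v_l(Y_{[s-m+1,s]},\rho)\le s\,v_l(Y_{[1,s]},\rho)+(s-m)\,v_l(Y_{[1,s-m]},\rho)+O(l).
$$
If $s-m<\sqrt m$, the second term can be replaced by $\sqrt m$. Otherwise it is $o(m)$ by \eqref{eq:tv}, as is the first term. We conclude as in Theorem~\ref{th:hom}.
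\end{proof}

\subsection{Testable hypotheses}
Let $A$ be a finite set of integers. With the distributional distance of \cite{rr}, the stationary processes form a compact space, on which the probability of each word is continuous. A test is a sequence of maps $\phi_n:A^n\to\{0,1\}$. It is weakly consistent for $H_0$ against $H_1$ if $\phi_n\to i$ in probability under each process from $H_i$, $i=0,1$. It is strongly consistent if the convergence is almost sure.

\begin{theorem}\label{th:crit}
For nonempty $H_0,H_1\subset\M$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a weakly consistent test.
\item[(ii)] There is a strongly consistent test.
\item[(iii)] Each $H_i$ is covered by countably many closed sets of stationary processes, each of which is at a positive total variation distance from $H_{1-i}$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Given (i), let $K_{i,m}$ be the set of stationary $\mu$ such that $\mu(\phi_n=i)\ge1/2$ for all $n\ge m$. These sets are closed and cover $H_i$. If $\mu\in K_{i,m}$ and $\rho\in H_{1-i}$, then $v(\mu,\rho)\ge1/2$, because $\rho(\phi_n=i)\to0$. This gives (iii).

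Assume (iii). List the nonempty sets of both covers as $K_1,K_2,\dots$. Let $i_s$ be the index of the cover containing $K_s$, and let $2\epsilon_s$ be the distance from $K_s$ to $H_{1-i_s}$. The test outputs $i_s$ for the least $s$ with
\begin{equation}\label{eq:pass}
\min_{\mu\in K_s}v_{l(n)}(X_{[1,n]},\mu)<\epsilon_s,
\end{equation}
and 0 if there is no such $s$.

Let the data be generated by $\rho\in H_i$, and take $s_0$ with $i_{s_0}=i$ and $\rho\in K_{s_0}$. By \eqref{eq:tv}, condition \eqref{eq:pass} eventually holds for $s_0$. Now let $s<s_0$ and $i_s\ne i$. The functions $v_l(\rho,\cdot)$ are continuous on the compact set $K_s$ and increase to $v(\rho,\cdot)$. So their minima increase to $\inf_{\mu\in K_s}v(\rho,\mu)\ge2\epsilon_s$. By \eqref{eq:tv}, condition \eqref{eq:pass} eventually fails for $s$. Hence the test eventually outputs $i$.
\end{proof}

\subsection{Density estimation and regression}
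Theorem~\ref{th:main}, applied to all unions of cells, handles partitions of logarithmic size. For strongly mixing processes the number of cells can be almost as large as for i.i.d.\ data.

\begin{theorem}\label{th:cells}
Let the process be strongly mixing, and let $\eta\in(0,1)$. For large $n$, let $\mathcal P_n$ be a measurable partition of $A^{k_n}$ with $k_n\cdot\#\mathcal P_n\le n^{1-\eta}$. Then
$$\sum_{B\in\mathcal P_n}|\nu(X_{[1,n]},B)-\rho(B)|\to0\quad\text{a.s.}$$
\end{theorem}
\begin{proof}
Consider a partition of $A^k$ into $m$ cells, where $km\le n^{1-\eta}$. Let $Y_t$ be the cell of $X_{[t,t+k-1]}$, and let $\mu$ be its distribution. Cells of probability 0 are ignored. Let $\mu_I$ be the empirical distribution of $(Y_t)_{t\in I}$. We first prove that
\begin{equation}\label{eq:mean}
\E\|\mu_{[1,n]}-\mu\|_1\to0
\end{equation}
uniformly over all such partitions. Fix $a\ge1$. The terms $o(1)$ below are uniform over the partitions as $n\to\infty$.

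{\em Step 1: few observations fall into overcrowded cells.} Let $r=2^L$ be the largest power of 2 not exceeding $n^{1-\eta/4}$. Let $2^{\ell_0}$ be the least power of 2 that is at least $kn^{\eta/4}$, and put $g:=\lceil n^{\eta/8}\rceil$. Choose $T$ uniformly in $[1,r]$, independently of $X$, and let $c:=Y_T$. Let $I_\ell$ be the dyadic subinterval of $[1,r]$ of length $2^\ell$ that contains $T$. Denote by $N_\ell$ the number of occurrences of $c$ in $I_\ell$, and put $Z_\ell:=\mu_{I_\ell}(c)/\mu(c)$.

Let $\ell_0\le\ell<L$, and condition on $I_\ell=I$ and $I_{\ell+1}=I\cup I'$. Given $X$, the cell $c$ then has distribution $\mu_I$. Since $\log(1+x)\le\sqrt x$,
$$
\E\big[\log(N_{\ell+1}/N_\ell);\,Z_\ell\ge a\big]\le\E\sum_yU_y\sqrt{\mu_{I'}(y)},\qquad U_y:=\sqrt{\mu_I(y)}\,1_{\{\mu_I(y)\ge a\mu(y)\}}.
$$
Remove from $\mu_{I'}$ the contribution of the $k+g$ indices nearest to $I$, and let $V$ be the coordinatewise square root of what remains. This changes the sum by at most $\sqrt{(k+g)2^{-\ell}}=o(1)$. The vectors $U$ and $V$ have norm at most 1 and depend on observations at least $g$ apart. Also $\E U_y\le\sqrt{\mu(y)/a}$ and $\E V_y\le\sqrt{\mu(y)}$. By Lemma~\ref{l:cov},
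\begin{equation}\label{eq:drift}
\E\big[\log(N_{\ell+1}/N_\ell);\,Z_\ell\ge a\big]\le a^{-1/2}+o(1),
\end{equation}
uniformly in $\ell$.

The inequality $\mu(c)\ge n^{-\eta/8}/m$ holds with probability $1-o(1)$. Suppose that it holds and that $Z_\ell\ge a$ for all $\ell_0\le\ell\le L$. Then, for large $n$,
$$N_L/N_{\ell_0}\ge r\mu(c)2^{-\ell_0}\ge n^{1-5\eta/8}/(4km)\ge n^{\eta/4}.$$
Summing \eqref{eq:drift} over $\ell$ and applying Markov's inequality, we see that this has probability at most $6/(\eta\sqrt a)+o(1)$.

Given $X$ and $c$, the time $T$ is uniform among the $N_L$ occurrences of $c$. The maximal dyadic intervals $I$ with $\mu_I(c)<a\mu(c)$ are disjoint, so together they contain at most $a\mu(c)r$ occurrences. Thus the conditional probability that $Z_\ell<a$ for some $\ell$ is at most $a/Z_L$. Altogether,
\begin{equation}\label{eq:excess}
\E\sum_y\big(\mu_{[1,r]}(y)-a^2\mu(y)\big)^+\le\P(Z_L\ge a^2)\le\frac7{\eta\sqrt a}+o(1).
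\end{equation}

{\em Step 2: the remaining observations.} Split $[1,n]$ into $K=\lfloor n/r\rfloor$ intervals $J_i$ of length $r$ and a remainder of length $o(n)$. The vectors $\xi_i$ with coordinates
$$\xi_i(y):=\min\{\mu_{J_i}(y),a^2\mu(y)\}\big/\sqrt{\mu(y)}$$
have norm at most $a$. Non-adjacent ones depend on observations at least $g$ apart. By Lemma~\ref{l:cov},
$$\E\Big\|\frac1K\sum_i\xi_i-\E\xi_1\Big\|^2\le a^2\big(3/K+12\alpha(g)^{1/2}\big)=o(1).$$
By the Cauchy--Schwarz inequality, the average of the truncated measures $\min\{\mu_{J_i},a^2\mu\}$ is therefore within $o(1)$ of its mean in expected $\ell_1$ distance. With \eqref{eq:excess} this gives $\E\|\mu_{[1,n]}-\mu\|_1\le14/(\eta\sqrt a)+o(1)$. Letting $a\to\infty$ proves \eqref{eq:mean}.

{\em Step 3: almost sure convergence.} Use the partition $\mathcal P_n$, and put $s:=\lceil n^{1-\eta/2}\rceil$ and $f_n:=\frac12\|\mu_{[1,s]}-\mu\|_1$. This is a function of $s+k_n-1$ consecutive observations, and $s+k_n-1\le n^{1-\eta/4}$ for large $n$. Since $k_n\#\mathcal P_n\le s^{1-\eta/2}$, statement \eqref{eq:mean} with $\eta/2$ in place of $\eta$ gives $\rho(f_n)\to0$. Theorem~\ref{th:main}(ii), applied to the sieve $\{f_i:n_0\le i\le n\}$ with $n_0$ large, gives $\nu(X_{[1,n]},f_n)\to0$ a.s. By convexity of the norm, the sum in the theorem is at most $2\nu(X_{[1,n]},f_n)+O(s/n)$.
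\end{proof}

\begin{remark}
Let $A$ be finite, let the process be strongly mixing with entropy rate $h$, and let $k_n=\lfloor\log n/(h+\epsilon)\rfloor$. Then the empirical distribution of $k_n$-blocks converges a.s.\ in total variation, as was shown in \cite{ms} for weak Bernoulli processes. Indeed, by the Shannon--McMillan theorem at most $e^{k_n(h+\epsilon/2)}$ words carry probability $1-o(1)$. Apply Theorem~\ref{th:cells} to the partition into these words and one remaining cell.
\end{remark}

Now let $(X_t,Y_t)$ be a stationary process with values in $\R^d\times[0,1]$. Let $\mu$ be the distribution of $X_1$, and let $m(x):=\E(Y_1\mid X_1=x)$.

\begin{definition}[Histogram estimates]
Partition $\R^d$ by a grid of cubes of side $h_n$, where $h_n\to0$. On a cube $Q$, let $\hat f_n$ be the fraction of $X_1,\dots,X_n$ lying in $Q$, divided by $h_n^d$. Let $\hat m_n$ be the average of the corresponding $Y_t$, or 0 if there are none.
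\end{definition}

\begin{theorem}\label{th:dens}
Assume one of the following.
\begin{itemize}
\item[(a)] The process belongs to $\M$, the $h_n$ are nonincreasing powers of~2, the grids are dyadic, and $h_n^{-d}=o(\log n)$.
\item[(b)] The process is strongly mixing, and $h_n^{-d}=O(n^{1-\eta})$ for some $\eta>0$.
\end{itemize}
Then $\int|\hat m_n-m|\,d\mu\to0$ a.s. If $\mu$ has a density $f$, then also $\int|\hat f_n-f|\,dx\to0$ a.s.
\end{theorem}
\begin{proof}
Fix an integer $R$. Consider the cells $Q\times J$, where $Q$ is a cube meeting $[-R,R]^d$ and $J$ is one of $R$ equal subintervals of $[0,1]$. Add one cell for the rest of the space. The sum of $|\nu-\rho|$ over these $O(h_n^{-d})$ cells tends to 0 a.s. In case (b) this is Theorem~\ref{th:cells}. In case (a) it follows from Theorem~\ref{th:main}(i), since the partitions used up to time $n$ have $n^{o(1)}$ unions of cells in total. Letting $R\to\infty$, we obtain
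$$
\sum_Q|\nu(Q)-\mu(Q)|\to0,\qquad\sum_Q|\nu(y1_Q)-\rho(y1_Q)|\to0\quad\text{a.s.},
$$
where $\nu$ denotes frequency in the first $n$ observations.

The first sum is the $L^1$ distance from $\hat f_n$ to the function obtained by averaging $f$ over the cubes. Since $0\le\hat m_n\le1$, the two sums together bound $\sum_Q|\hat m_n(Q)\mu(Q)-\rho(y1_Q)|$. This is the $L^1(\mu)$ distance from $\hat m_n$ to the function obtained by averaging $m$ over the cubes with respect to $\mu$.

The averaged functions converge to $f$ in $L^1(dx)$ and to $m$ in $L^1(\mu)$. This is clear for continuous functions of compact support. It extends to all integrable functions because averaging is a contraction.
\end{proof}

For binary $Y_t$, the error of the rule $1_{\{\hat m_n>1/2\}}$ exceeds the Bayes error by at most $2\int|\hat m_n-m|\,d\mu$ \cite{dgl}. Hence this rule is strongly consistent for every process in $\M$, with the cell sizes in~(a).

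\end{document}
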